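\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,algorithm,algorithmic}
\usepackage{hyperref}

\renewcommand{\P}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}{\par\noindent{\bf Proof}: }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\Large Online Stochastic Matching: A Short Analysis of Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the adaptive algorithm of Manshadi, Oveis Gharan, and Saberi \cite{MOS} for online stochastic matching. It offers each arriving ball two bins, sampled according to the statistics of the offline optimum. Their main theorem states that its competitive ratio is at least $0.702$ for arbitrary arrival rates.

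We give a short, self-contained proof of this theorem for the same algorithm. We bound the probability that the next ball is matched, using the convexity of $s\mapsto(1-s/b)^t$, and solve one linear recurrence. The proof gives the ratio $0.706$, which was known for other algorithms, and it holds for every number $b$ of balls.
\end{abstract}

\section{Introduction}

In online stochastic matching we know a bipartite graph between ball types and bins, and a distribution on the types. A sequence of $b$ balls is drawn independently from this distribution. Each ball must be placed in an empty adjacent bin, or discarded, before the next one is seen. We wish to fill nearly as many bins as an algorithm that sees the whole sequence in advance.

Feldman et al.\ \cite{FMMM} introduced the problem and beat the ratio $1-1/e$ when the arrival rates are integers. Manshadi, Oveis Gharan, and Saberi \cite{MOS} were the first to do so for arbitrary rates. Their algorithm samples two bins for each ball and tries the second if the first is full. They proved a ratio of $0.702$, and $0.705$ for integral rates, when $b$ is large. Their analysis follows one bin through time. It conditions on the bin never being a first choice, applies inclusion--exclusion to the times at which it is tried as a second choice, linearizes the result, moves error terms between bins at distance two, and optimizes over the fractional degree of the bin.

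We give a proof without these steps, and obtain for the same algorithm the ratio
\begin{equation}\label{eq:Gamma}
\Gamma=1-\frac{1}{1-\ln 2}\left(\frac{1}{2e}-\frac{\ln 2}{e^2}\right)=0.7062\ldots
\end{equation}
(see Theorem \ref{thm:main}). The idea is to follow one ball. It is matched exactly when one of its two bins is empty, so the only joint probability we need is that of two bins being empty together. For this to happen, neither bin can have been a first choice. By convexity, the probability of that event is at most a sum of two terms, one for each bin. The gain of a step therefore splits into a sum over single bins, and each term has a lower bound that is linear in the bin's fractional degree and in its probability of being empty. Adding these bounds gives a first-order recurrence for the gap between the algorithm and the optimum.

\subsection{Related Work}

The algorithm, and the bound on how often its two choices coincide (Proposition \ref{prop:f} and Observation \ref{obs:choices} below), are from \cite{MOS}. We prove again everything that we use. Jaillet and Lu \cite{JL} turned that bound into a constraint of a linear program and obtained $0.706$ with a related algorithm. Huang and Shu \cite{HS} reached $0.711$ with a stronger program. Both analyses estimate the probability that a given bin is filled and then amortize between bins.

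The closest work to ours is the analysis of Top Half Sampling by Huang, Shu, and Yan \cite{HSY}, which is the simplest earlier proof of a ratio above $0.702$ that we know. The constant $\Gamma$ appears there, and we take from them the idea of tracking the total gap to the benchmark. They treat a different algorithm, under Poisson arrivals, and their result also covers edge weights with free disposal. They bound how fast the matching rate itself can decrease, through a case analysis of the function $\min\{2\rho,1\}$, and arrive at a second-order differential inequality. A comparison theorem of \cite{HS} relates this model to a large fixed number of arrivals. Our Lemma \ref{lem:step} is the discrete counterpart of their inequality integrated once. What is new is its direct derivation, which needs neither the change in the matching rate nor Poisson arrivals. Chen, Huang, and Sun \cite{CHS} also work with the probabilities that one bin and that two bins are empty, and separate the two bins by the AM--GM inequality. They apply it to the sampling weights of a different algorithm.

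Longer arguments give better ratios for other algorithms: $0.707$ for sampling without replacement \cite{HLLS}, and $0.716$ by online correlated selection \cite{HSY}. Recently, D\"utting, Feldman, and Molina \cite{DFM} showed that the optimal ratio under Poisson arrivals is $1-e^{1-e}\approx0.8206$. Their proof goes through an equivalence with a scheduling problem, and their algorithm is not polynomial-time. None of these results is used below.

\section{Problem Definition}

Let $G(Y,Z,E)$ be a bipartite graph with ball types $Y$ and bins $Z$. Type $y$ has a rate $r_y>0$, and $\sum_y r_y=b$. Each of $b$ independent balls has type $y$ with probability $r_y/b$. A bin holds at most one ball. Let $\alg$ be the number of bins filled by the online algorithm, and let $\opt$ be the size of a maximum matching between the $b$ balls and the bins. The competitive ratio is $\E{\alg}/\E{\opt}$.

Fix a rule for choosing the maximum matching. Let $f_{(y,z)}$ be the probability that this matching places a ball of type $y$ in bin $z$, and write $f_y=\sum_z f_{(y,z)}$ and $f_z=\sum_y f_{(y,z)}$. As in \cite{MOS}, we regard $f$ as known to the algorithm; Section \ref{sec:discussion} explains how to avoid computing it. For $b\ge2$, put
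\[
\theta=2^{-1/(b-1)},\qquad \kappa=1-(b-1)(1-\theta).
\]
Then $1-\ln2\le\kappa<1$, and $\kappa\to1-\ln2$ as $b\to\infty$. We write $x^+$ for $\max\{x,0\}$.

\begin{proposition}\label{prop:f}
We have $\sum_z f_z=\E{\opt}$. If $b\ge2$, then for all $y\in Y$ and $z\in Z$,
\begin{equation}\label{eq:constraints}
f_y\le r_y,\qquad f_z\le1,\qquad d_z:=\sum_{y\in Y}\left(2f_{(y,z)}-r_y\right)^+\le\kappa .
\end{equation}
\end{proposition}
\begin{proof}
The number $f_z$ is the probability that the optimum fills $z$, and $f_y$ is the expected number of balls of type $y$ that it matches. This gives all claims but the last. Let $S=\{y:2f_{(y,z)}>r_y\}$ and $r=\sum_{y\in S}r_y$. The optimum can fill $z$ with a type in $S$ only if such a type arrives, so
\begin{equation}\label{eq:overlap}
d_z=2\sum_{y\in S}f_{(y,z)}-r\le 2-2(1-r/b)^b-r .
\end{equation}
The right side is concave in $r\in[0,b]$. Its derivative vanishes when $1-r/b=\theta$, and its value there is $2-\theta-b(1-\theta)=\kappa$.
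\end{proof}

\section{The Adaptive Algorithm}

For each type $y$, view $[0,r_y)$ as a circle. Give the neighbors $z$ of $y$ consecutive arcs of lengths $f_{(y,z)}$, in order of decreasing length, and give the rest of the circle to a dummy $\bot$. The dummy is not a bin of $G$, and it always counts as full. Let $a_y=\max_z f_{(y,z)}$. Algorithm \ref{alg:adaptive} is Algorithm 2 of \cite{MOS}; the second partition in their description is our circle rotated by $a_y$.

\begin{algorithm}[ht]
\caption{The adaptive algorithm of \cite{MOS}}
\label{alg:adaptive}
\begin{algorithmic}[1]
\item[{\bf Offline Phase:}]
\STATE Use $f$ to divide the circle of every type into arcs.
\item[{\bf Online Phase:}]
\STATE For an arriving ball of type $y$, draw a uniform point $x\in[0,r_y)$.
\STATE Its \emph{first choice} $z_1$ is the owner of $x$. Its \emph{second choice} $z_2$ is the owner of $(x+a_y)\bmod r_y$.
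\STATE Place the ball in the first of $z_1,z_2$ that is empty. If both are full, discard it.
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:choices}
The pairs $(z_1,z_2)$ of different balls are independent, and for every bin $z$,
\[
\P{z_1=z}=\P{z_2=z}=f_z/b,\qquad \P{z_1=z_2=z}=d_z/b .
\]
\end{observation}
\begin{proof}
The choices of a ball depend only on its own type and point. Type $y$ has probability $r_y/b$, and both $x$ and its rotation are uniform on a circle of length $r_y$. This gives the marginals. An arc of length $f_{(y,z)}\le a_y$ meets its rotation by $a_y$ only by wrapping around the circle, in length $(f_{(y,z)}+a_y-r_y)^+$. For the first arc this equals $(2f_{(y,z)}-r_y)^+$. For any other arc, $2f_{(y,z)}\le f_{(y,z)}+a_y\le r_y$, so both expressions are zero. Now sum over $y$.
\end{proof}

\begin{theorem}\label{thm:main}
For every graph, all rates, and every number of balls, Algorithm \ref{alg:adaptive} satisfies $\E{\alg}\ge\Gamma\,\E{\opt}$, where $\Gamma>0.706$ is given by \eqref{eq:Gamma}.
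\end{theorem}

\begin{proof}
If $b=1$, the ball's first choice is a bin with probability $\sum_z f_z=\E{\opt}$, and we are done. Let $b\ge2$ and fix $0\le t<b$. Let $u_z$ be the probability that bin $z$ is empty after $t$ balls, and define
\[
p(s)=(1-s/b)^t,\qquad v_z=p(2f_z).
\]
The function $p$ is convex and nonincreasing on $[0,b]$, with $p(0)=1$.

\begin{lemma}\label{lem:convex}
For all bins $z\ne z'$,
\begin{align}
&\P{z\text{ and }z'\text{ are both empty after $t$ balls}}\le (v_z+v_{z'})/2,\label{eq:pair}\\
&v_z\le u_z\le(1+v_z)/2,\label{eq:single}\\
&v_z\le 1-f_z+f_z\,p(2).\label{eq:chord}
\end{align}
\end{lemma}
\begin{proof}
A bin that has been a first choice is full. Hence $z$ and $z'$ are both empty with probability at most $p(f_z+f_{z'})$, which is at most $(v_z+v_{z'})/2$ by convexity. Likewise $u_z\le p(f_z)\le(p(0)+p(2f_z))/2$. A bin that has never been chosen is empty, and each ball chooses $z$ with probability at most $2f_z/b$, so $u_z\ge v_z$. Finally, \eqref{eq:chord} is the convexity of $p$ between $0$ and $2$.
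\end{proof}

Let $\Delta_t$ be $\E{\opt}$ minus the expected number of full bins after $t$ balls. Thus $\Delta_t=\sum_z(u_z-1+f_z)$, and $\Delta_t-\Delta_{t+1}$ is the probability that ball $t+1$ is matched.

\begin{lemma}\label{lem:step}
$b\,(\Delta_t-\Delta_{t+1})\ge(2-\kappa)\,\Delta_t-(1-\kappa)\,(1-2/b)^t\,\E{\opt}$.
\end{lemma}
\begin{proof}
Put $g_z=u_z-v_z/2$ for each bin, and $g_\bot=0$. The choices of ball $t+1$ are independent of the current set of empty bins. Suppose they are $z$ and $z'$.
\begin{itemize}
\item If these are distinct bins, at least one is empty with probability at least $g_z+g_{z'}$, by \eqref{eq:pair}. The same bound is trivial if one or both are the dummy.
\item If they are the same bin, it is empty with probability $u_z=2g_z-(u_z-v_z)$.
\end{itemize}
Averaging over the choices with Observation \ref{obs:choices} gives
\[
b\,(\Delta_t-\Delta_{t+1})\ge\sum_{z\in Z}\Big[f_z(2u_z-v_z)-d_z(u_z-v_z)\Big].
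\]
By \eqref{eq:single} we have $2u_z-v_z\le1$ and $u_z-v_z\ge0$. Since $f_z\le1$ and $d_z\le\kappa$,
\begin{align*}
f_z(2u_z-v_z)-d_z(u_z-v_z)
&\ge(2u_z-v_z)-(1-f_z)-\kappa(u_z-v_z)\\
&=(2-\kappa)\,u_z-(1-\kappa)\,v_z-(1-f_z)\\
&\ge(2-\kappa)(u_z-1+f_z)-(1-\kappa)\,p(2)\,f_z,
\end{align*}
where the last step is \eqref{eq:chord}. Sum over $z$.
\end{proof}

Set $\alpha=1-(2-\kappa)/b$ and $\beta=1-2/b$. Both are nonnegative, and $\alpha-\beta=\kappa/b$. Lemma \ref{lem:step} reads
\[
\Delta_{t+1}\le\alpha\,\Delta_t+\frac{1-\kappa}{b}\,\beta^t\,\E{\opt}.
\]
The sequence $\rho_t=\big(\alpha^t-(1-\kappa)\beta^t\big)/\kappa$ satisfies $\rho_0=1$ and $\rho_{t+1}=\alpha\rho_t+(1-\kappa)\beta^t/b$. Since $\Delta_0=\E{\opt}$, induction gives $\Delta_t\le\rho_t\,\E{\opt}$ for $0\le t\le b$. Therefore
\begin{equation}\label{eq:ratio}
\E{\alg}\ge(1-\rho_b)\,\E{\opt},\qquad
\rho_b=\frac1\kappa\left[\Big(1-\frac{2-\kappa}{b}\Big)^b-(1-\kappa)\Big(1-\frac2b\Big)^b\right].
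\end{equation}
As $b\to\infty$ we have $\kappa\to1-\ln2$, and so $\rho_b\to1-\Gamma$. This already proves the theorem of \cite{MOS}, where $b$ is assumed to be large. Lemma \ref{lem:finite} below shows that $\rho_b\le1-\Gamma$ for every $b\ge2$, which completes the proof of Theorem \ref{thm:main}.
\end{proof}

The remaining lemma is a calculus estimate, needed only to cover small $b$.

\begin{lemma}\label{lem:finite}
For every $b\ge2$, we have $\rho_b\le1-\Gamma$.
\end{lemma}
\begin{proof}
For $b=2$ we have $\kappa=1/2$ and $\rho_2=1/8$. Let $b\ge3$, and write
\[
1-\Gamma=e^{-2}+C,\qquad C=\frac1{2e}\int_0^1e^{-(1-\ln2)s}\,ds=\frac{1-2/e}{2e(1-\ln2)}<0.16 .
\]
The definition of $\kappa$ gives $\alpha=(1-1/b)\theta$. Hence $b\alpha\le b-1$ and $\alpha^{b-1}=\frac12(1-1/b)^{b-1}\le\frac1{2e}\cdot\frac b{b-1}$. Using $1-x\le e^{-x}$ and $\kappa\ge1-\ln2$,
\[
\frac{\alpha^b-\beta^b}{\kappa}=\alpha^{b-1}\int_0^1\Big(1-\frac{\kappa s}{b\alpha}\Big)^{b-1}ds
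\le\alpha^{b-1}\int_0^1e^{-\kappa s}\,ds\le\frac{b}{b-1}\,C .
\]
Also $\beta^{b-1}\le e^{-2}$, by the inequality $\ln\frac{1+x}{1-x}\ge2x$ at $x=\frac1{b-1}$. Thus
\[
\rho_b=\beta^b+\frac{\alpha^b-\beta^b}{\kappa}\le e^{-2}+C-\frac{2e^{-2}}{b}+\frac{C}{b-1}\le 1-\Gamma,
\]
because $C/(b-1)<0.24/b$ and $2e^{-2}>0.27$.
\end{proof}

Theorem \ref{thm:main} includes the bound $0.705$ of \cite{MOS} for integral rates. In that case the same proof gives a little more.

\begin{corollary}
If all rates are integers and $b$ is sufficiently large, the competitive ratio of Algorithm \ref{alg:adaptive} is at least $0.709$.
\end{corollary}
\begin{proof}
Now $r$ in \eqref{eq:overlap} is an integer, and the right side there is positive only for $r=1$. So $d_z\le1-2(1-1/b)^b$. The derivation of \eqref{eq:ratio} holds with any common upper bound on the $d_z$ that lies in $(0,1)$ in place of $\kappa$. The present bound tends to $1-2/e$, and the resulting ratio tends to
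\[
1-\frac{e^{-1-2/e}-2e^{-3}}{1-2/e}=0.7097\ldots
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof uses nothing about the offline optimum beyond \eqref{eq:constraints}. For any nonnegative vector $f$ on the edges that satisfies these constraints, it shows that $\E{\alg}\ge\Gamma\sum_z f_z$. Maximizing $\sum_z f_z$ subject to \eqref{eq:constraints} is the linear program of Jaillet and Lu \cite{JL}, with $\kappa$ in place of $1-\ln2$, and its value is at least $\E{\opt}$ by Proposition \ref{prop:f}. Its solution can therefore replace the offline statistics, and no sampling is needed.

Under Poisson arrivals, no online algorithm achieves more than $\Gamma$ against the Jaillet--Lu program \cite{HSY}, so a better constant must draw on further properties of the optimum. It would be interesting to know how close an equally short argument can come to the optimal ratio of \cite{DFM}.

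\end{document}
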